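\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A polynomial bound in Lov\'asz's finite basis theorem for $\alpha$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is $\alpha$-critical if deleting any edge increases its independence number $\alpha(G)$, and its defect is $\delta=|V(G)|-2\alpha(G)$. By a theorem of Lov\'asz from 1978, the number of vertices of degree at least three in a connected $\alpha$-critical graph is bounded in terms of $\delta$. His bound is exponential, while the classical examples have only quadratically many such vertices. In this paper, using a Bollob\'as-type argument in the exterior algebra, we prove that there are at most $\delta^6$ of them. We also show that the quadratic order is not the correct one, by constructing $\alpha$-critical graphs of minimum degree three with $\delta^{3-o(1)}$ vertices. Moreover, we prove that the exponent $3$ is sharp in a class of graphs containing these examples.
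\end{abstract}

\section{Introduction}

A graph $G=(V,E)$ is \emph{$\alpha$-critical} if $\alpha(G-e)>\alpha(G)$ for every $e\in E$, where $\alpha$ denotes the independence number. In 1964, Erd\H{o}s, Hajnal and Moon~\cite{EHM} determined how many edges such a graph can have.

\begin{theorem}\label{thm:EHM}\cite{EHM}
If $G=(V,E)$ is $\alpha$-critical, then
\[
|E|\le\binom{|V|-\alpha(G)+1}{2}.
\]
\end{theorem}

The extension of this result to hypergraphs is the Two Families Theorem of Bollob\'as~\cite{Bol}. Lov\'asz~\cite{Lov77} later proved a version for subspaces by means of wedge products, and this method has led to many further Bollob\'as-type theorems (see, for example, \cite{Alon,Fur,SW,YKXZG,HW}).

One of the first applications of the subspace version was again to $\alpha$-critical graphs. These are classified by their \emph{defect}, or Gallai class number,
\[
\delta=|V|-2\alpha(G).
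\]
Let $G$ be connected, $\alpha$-critical and different from $K_1$ and $K_2$. Then $\delta\ge1$, and Hajnal~\cite{Haj} showed that all degrees are at most $\delta+1$. An \emph{odd subdivision} of $G$, obtained by replacing edges with paths of odd length, is again $\alpha$-critical and has the same defect. For $\delta=1$ the graphs are the odd cycles, and for $\delta=2$ they are the odd subdivisions of $K_4$, by a theorem of Andr\'asfai~\cite{And}. Sur\'anyi~\cite{Sur} settled the case $\delta=3$. We refer to \cite[Chapter 12]{LP} for this theory, whose central result is the following.

\begin{theorem}[Lov\'asz's finite basis theorem]\label{thm:Lov}\cite{Lov78}
For every $\delta\ge1$ there is a finite family of graphs such that every connected $\alpha$-critical graph of defect $\delta$ is an odd subdivision of one of its members.
\end{theorem}

Let $f(\delta)$ be the largest number of vertices of degree at least three in a connected $\alpha$-critical graph of defect $\delta$. The content of Theorem~\ref{thm:Lov} is that $f(\delta)$ is finite, and Lov\'asz's proof gives a bound of the form $2^{O(\delta^2)}$. In the other direction, one can start from $K_{\delta+2}$ and split its vertices repeatedly, which produces $(\delta+2)(\delta-1)$ vertices of degree three. Theorem~\ref{thm:Lov} has since been extended to classes of weighted graphs defining facets of polytopes~\cite{LL,FJ}. As far as we are aware, however, it has remained open whether $f$ is bounded by a polynomial, and whether the quadratic examples have the right order of magnitude.

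In this paper, we answer both questions. The answer to the first is positive.

\begin{theorem}\label{thm:upper}
Let $G=(V,E)$ be a connected $\alpha$-critical graph of defect $\delta\ge1$. Then
\begin{equation}\label{eq:main}
|E|-|V|\le 2\delta\binom{\delta}{2}\binom{\delta+2}{3}+\binom{\delta}{2}\le\frac{\delta^6}{2}.
\end{equation}
In particular, $f(\delta)\le\delta^6$.
\end{theorem}

Our proof does not rely on Theorem~\ref{thm:Lov}. Like the work of Yu, Kong, Xi, Zhang and Ge~\cite{YKXZG} on hemi-bundled two families, it uses the exterior algebra method. We pass to general position, use the extra structure of the problem to confine the wedge products to a small space, and prove their independence by a triangular criterion. Here the small space has dimension depending on $\delta$ alone, however large the graph is. The new ingredient is to use three maximum independent sets at each vertex of degree at least three. Any other vertex lies in two of them or misses two of them, and we detect the first case by a wedge product and the second by a cubic form.

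The answer to the second question is negative.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, for every sufficiently large $\delta$, some connected $\alpha$-critical graph of defect $\delta$ has minimum degree three and at least
\[
\delta^3e^{-C\sqrt{\log\delta}}
\]
vertices. In particular, $f(\delta)\ge\delta^{3-o(1)}$.
\end{theorem}

The graphs that we construct satisfy the hypothesis of our last theorem. Hence, within this class, the exponent is exactly $3$.

\begin{theorem}\label{thm:cubic}
Let $G=(V,E)$ be a connected $\alpha$-critical graph of defect $\delta\ge1$. Suppose that $G$ has maximum independent sets $S$ and $S'$ such that
\begin{itemize}
\item $S\cap S'=\emptyset$, and
\item $G[S\cup S']$ has exactly one perfect matching.
\end{itemize}
Then $|E|-|V|\le(\delta^3-\delta)/2$, and at most $\delta^3-\delta$ vertices have degree at least three.
\end{theorem}

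\begin{Remark}
Theorem~\ref{thm:upper} allows us to take the graphs in Theorem~\ref{thm:Lov} to have at most $6\delta^6$ vertices. Indeed, for $\delta\ge2$ the graph $G$ is a subdivision of a multigraph with at most $\delta^6$ vertices and at most $3\delta^6/2$ edges. Each subdivided edge of length greater than $4$ can be shortened to length $3$ or $4$ without changing its parity.
\end{Remark}

Section 2 contains a Bollob\'as-type lemma and the vector spaces to which it will be applied. The three theorems are proved in Section 3, and Section 4 discusses what remains open.

\section{Preliminaries}

We write $[m]=\{1,\ldots,m\}$. For a vertex $v$, its neighbourhood is $N(v)$ and its degree is $d(v)$. For a set $A$ of vertices, $N(A)$ is the union of the neighbourhoods of its elements.

\subsection{Exterior algebra and a Bollob\'as-type lemma}

Let $U$ be a real vector space of dimension $\delta$. For a subspace $A\subseteq U$, let $\bigwedge A$ be the wedge product of a basis of $A$. If $\dim A+\dim B=\delta$, then $(\bigwedge A)\wedge(\bigwedge B)$ lies in $\bigwedge^{\delta}U\cong\R$, and it is non-zero precisely when $A\cap B=\{\mathbf 0\}$.

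The following lemma combines the skew two families theorem for subspaces with a polynomial condition. Taking tensor products in this way goes back to Alon~\cite{Alon}.

\begin{lemma}\label{lem:bol}
Let $U$ and $U'$ be real vector spaces of dimension $\delta$, and let $h\ge1$. For $i\in[m]$, let $A_i$ and $B_i$ be subspaces of $U$ of dimensions $2$ and $\delta-2$, let $p_i\in U'$, and let $g_i$ be a homogeneous polynomial of degree $h$ on $U'$. Suppose that
\begin{itemize}
\item $A_i\cap B_i=\{\mathbf 0\}$ and $g_i(p_i)\ne0$, for $1\le i\le m$, and
\item $A_i\cap B_j\ne\{\mathbf 0\}$ or $g_i(p_j)=0$, for $1\le i<j\le m$.
\end{itemize}
Then
\[
m\le\binom{\delta}{2}\binom{\delta+h-1}{h}.
\]
\end{lemma}

\begin{proof}
Let $P_h$ be the space of homogeneous polynomials of degree $h$ on $U'$, and put $z_i=(\bigwedge A_i)\otimes g_i\in\bigwedge^2U\otimes P_h$. Define linear functionals on this space by
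\[
\phi_j(\xi\otimes g)=\Big(\xi\wedge\bigwedge B_j\Big)\,g(p_j).
\]
By assumption, $\phi_j(z_j)\ne0$ and $\phi_j(z_i)=0$ for $i<j$. Thus $z_1,\ldots,z_m$ are linearly independent, and $m\le\dim\bigwedge^2U\cdot\dim P_h$.
\end{proof}

\subsection{Maximum independent sets and generic weights}

Until the end of Section 3.1, $G=(V,E)$ is a connected $\alpha$-critical graph of defect $\delta\ge1$, and $\alpha=\alpha(G)$. Note that $|V|\ge3$.

For each edge $uv$, the graph $G-uv$ has an independent set $J$ of size $\alpha+1$, which must contain $u$ and $v$. Then $I=J\setminus\{v\}$ is a maximum independent set of $G$ with
\[
I\cap N(v)=\{u\}.
\]
We call any maximum independent set with this property a \emph{witness for $(v,u)$}. It does not contain $v$.

Every vertex has degree at least two. Indeed, suppose that $u$ is the only neighbour of $v$. Then $u$ has another neighbour $u'$. Take an independent set of size $\alpha+1$ in $G-uu'$ and replace $u$ by $v$. The result is an independent set of size $\alpha+1$ in $G$, which is impossible.

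Assign to the edges algebraically independent real numbers $c_{uv}=c_{vu}$. For $y\in\R^V$, define
\[
(Ly)(v)=\sum_{u\in N(v)}c_{uv}\,y(u),
\]
and for a maximum independent set $S$, let
\[
K(S)=\{y\in\R^V:\ y(s)=0\text{ and }(Ly)(s)=0\text{ for all }s\in S\}.
\]
This is the usual representation of the dual of a transversal matroid. Projecting out a maximum independent set in this way is an idea of Lov\'asz~\cite{Lov78}.

\begin{lemma}\label{lem:w}
Let $S$ and $I$ be maximum independent sets and let $s\in S\setminus I$. There is a vector $w=w(S,I,s)\in\R^V$ such that
\[
\supp w\subseteq I\setminus S,\qquad (Lw)(s)=1,\qquad (Lw)(s')=0\ \text{ for }s'\in S\setminus\{s\}.
\]
Consequently, $\dim K(S)=\delta$.
\end{lemma}

\begin{proof}
For $A\subseteq S\setminus I$, the set $A\cup(I\setminus N(A))$ is independent, so $|N(A)\cap I|\ge|A|$. By Hall's theorem, there is a perfect matching between $S\setminus I$ and $I\setminus S$. The submatrix of $L$ with these rows and columns is therefore invertible, as its non-zero entries are algebraically independent. So we can choose $w$ supported on $I\setminus S$ with the required values of $Lw$ on $S\setminus I$. A vertex of $S\cap I$ has no neighbour in $I$, and hence $Lw$ vanishes there as well.

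Each $s\in S$ is missed by a witness. Thus the map $y\mapsto(Ly)|_S$ from $\R^{V\setminus S}$ to $\R^S$ is onto, and its kernel $K(S)$ has dimension $|V|-2\alpha$.
\end{proof}

The next two lemmas produce vectors of $K(S)$ with controlled support, one for vertices inside $S$ and one for vertices outside $S$.

\begin{lemma}\label{lem:inside}
Let $S$ be a maximum independent set, and let $v\in S$ have neighbours $u_1,\ldots,u_d$. Let $I_k$ be a witness for $(v,u_k)$ and put $w_k=w(S,I_k,v)$. Then
\begin{itemize}
\item[(i)] $w_k(u_l)\ne0$ if and only if $k=l$;
\item[(ii)] for $k\ne l$, the vector $w_k-w_l$ is a non-zero element of $K(S)$, and it vanishes on $N(v')$ for every $v'\in I_k\cap I_l$.
\end{itemize}
\end{lemma}

\begin{proof}
The vector $w_k$ is supported on $I_k$, which meets $N(v)$ only in $u_k$. Since $(Lw_k)(v)=1$, we get (i). The vectors $Lw_k$ and $Lw_l$ agree on $S$, so $w_k-w_l\in K(S)$, and this vector is non-zero by (i). Finally, a vertex of $I_k\cap I_l$ has no neighbour in $I_k\cup I_l$.
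\end{proof}

\begin{lemma}\label{lem:outside}
Let $S$, $I$ and $I'$ be maximum independent sets, none of which contains $v$. Suppose that $N(v)\cap S\cap I\cap I'=\emptyset$. Then there is $\zeta\in K(S)$ with
\[
\zeta(v)=1\qquad\text{and}\qquad\supp\zeta\subseteq I\cup I'\cup\{v\}.
\]
\end{lemma}

\begin{proof}
For each $s\in N(v)\cap S$, choose $I_s\in\{I,I'\}$ with $s\notin I_s$. Writing $e_v$ for the unit vector at $v$, take
\[
\zeta=e_v-\sum_{s\in N(v)\cap S}c_{sv}\,w(S,I_s,s).
\]
Both $\zeta$ and $L\zeta$ vanish on $S$. The support is as claimed, and $\zeta(v)=1$ because $v\notin I\cup I'$.
\end{proof}

We will also use the fact, due to Lov\'asz (see \cite{Lov78,LP}), that few edges avoid a given maximum independent set. In our notation it has a short proof.

\begin{lemma}\label{lem:inner}
If $S$ is a maximum independent set, then $V\setminus S$ spans at most $\binom{\delta+1}{2}$ edges. Hence
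\begin{equation}\label{eq:reduce}
|E|-|V|\le\sum_{v\in S}(d(v)-2)+\binom{\delta}{2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $uv$ be an edge with $u,v\notin S$, and let $J$ be an independent set of size $\alpha+1$ in $G-uv$. Lemma~\ref{lem:outside}, with $I=I'=J\setminus\{v\}$, gives a vector of $K(S)$ which is supported on $J$ and is non-zero at $v$. By symmetry, there is also one which is non-zero at $u$. A suitable linear combination $y$ of the two satisfies $y(u)y(v)\ne0$, whereas $y(u')y(v')=0$ for every other edge $u'v'$.

Thus the quadratic forms $y\mapsto y(u)y(v)$ on $K(S)$, one for each edge inside $V\setminus S$, are linearly independent. So there are at most $\binom{\delta+1}{2}$ such edges. The remaining edges number $\sum_{v\in S}d(v)$, and $|V|=2|S|+\delta$, which gives (\ref{eq:reduce}).
\end{proof}

\section{Proofs of main results}

We first prove Theorems~\ref{thm:upper} and~\ref{thm:cubic}, and then give the construction for Theorem~\ref{thm:lower}.

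\subsection{Upper bounds}

By Lemma~\ref{lem:inner}, it is enough to bound the sum of $d(v)-2$ over one maximum independent set $S$. We begin with the vertices of $S$ that are missed by a second maximum independent set $S'$. For such a vertex, Lemma~\ref{lem:inside} applies in $K(S)$ and Lemma~\ref{lem:outside} applies in $K(S')$, and together they give the hypotheses of Lemma~\ref{lem:bol}. We then show that $2\delta$ choices of $S'$ account for all of $S$.

\begin{lemma}\label{lem:key}
For any maximum independent sets $S$ and $S'$,
\[
\sum_{v\in S\setminus S'}(d(v)-2)\le\binom{\delta}{2}\binom{\delta+2}{3}.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(v,j)$ with $v\in S\setminus S'$ and $3\le j\le d(v)$. The sum to be bounded is $|\Omega|$. We apply Lemma~\ref{lem:bol} with $U=K(S)$, $U'=K(S')^*$ and $h=3$.

Fix $v\in S\setminus S'$ with $d=d(v)\ge3$. List its neighbours as $u_1,\ldots,u_d$, and choose $I_k$ and $w_k$ as in Lemma~\ref{lem:inside}. For $k\ne l$ we have $N(v)\cap I_k\cap I_l=\emptyset$. So Lemma~\ref{lem:outside} provides $\zeta_{kl}\in K(S')$ with
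\begin{equation}\label{eq:zeta}
\zeta_{kl}(v)=1,\qquad\supp\zeta_{kl}\subseteq I_k\cup I_l\cup\{v\}.
\end{equation}
We regard $\zeta_{kl}$ as a linear form on $U'$. Let $p_v\in U'$ be evaluation at $v$, and for $3\le j\le d$ define
\begin{align*}
A_{v,j}&=\spn\{w_1-w_j,\ w_2-w_j\},\\
B_{v,j}&=\{y\in K(S):\ y(u_1)=y(u_j)=0\},\\
g_{v,j}&=\zeta_{12}\,\zeta_{1j}\,\zeta_{2j}.
\end{align*}

The elements of $A_{v,j}$ are the vectors $\lambda_1w_1+\lambda_2w_2+\lambda_jw_j$ with $\lambda_1+\lambda_2+\lambda_j=0$. By Lemma~\ref{lem:inside}(i), such a vector vanishes at $u_1$ and $u_j$ only if $\lambda_1=\lambda_j=0$, and then $\lambda_2=0$ too. Hence $\dim A_{v,j}=2$ and $A_{v,j}\cap B_{v,j}=\{\mathbf 0\}$. As $B_{v,j}$ is defined by two linear equations, it follows that $\dim B_{v,j}=\delta-2$. Also $g_{v,j}(p_v)=1$ by (\ref{eq:zeta}).

Now let $(v',l)\in\Omega$ be different from $(v,j)$. There are three cases.
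\begin{itemize}
\item[(a)] $v'=v$. Then $l\notin\{1,2,j\}$, and $w_2-w_j$ is a non-zero vector in $A_{v,j}\cap B_{v,l}$.
\item[(b)] $v'$ lies in at least two of $I_1,I_2,I_j$, say in $I_a$ and $I_b$. By Lemma~\ref{lem:inside}(ii), the non-zero vector $w_a-w_b\in A_{v,j}$ vanishes on $N(v')$. So it belongs to $B_{v',l}$.
\item[(c)] $v'\ne v$ is missed by at least two of $I_1,I_2,I_j$, say by $I_a$ and $I_b$ with $a<b$. Then $\zeta_{ab}(v')=0$ by (\ref{eq:zeta}), and so $g_{v,j}(p_{v'})=0$.
\end{itemize}
Therefore the hypotheses of Lemma~\ref{lem:bol} hold for any ordering of $\Omega$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:cover}
For every maximum independent set $S$, there are at most $2\delta$ maximum independent sets such that each vertex of $S$ is missed by one of them.
\end{lemma}

\begin{proof}
Put $R_0=S$. As long as $R_{i-1}\ne\emptyset$, pick $v_i\in R_{i-1}$ and two distinct neighbours $u_i,u_i'$ of $v_i$. Let $I_i$ and $I_i'$ be witnesses for $(v_i,u_i)$ and $(v_i,u_i')$, and set
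\[
R_i=R_{i-1}\cap I_i\cap I_i',\qquad \kappa_i=w(S,I_i,v_i)-w(S,I_i',v_i).
\]
By Lemma~\ref{lem:inside}, we have $\kappa_i\in K(S)$ and $\kappa_i(u_i)\ne0$. For $j>i$ we have $v_j\in I_i\cap I_i'$, and hence $\kappa_i(u_j)=0$. So the vectors $\kappa_i$ are linearly independent, and the process stops after at most $\delta$ steps. The sets $I_i$ and $I_i'$ then have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a maximum independent set $S$. Apply Lemma~\ref{lem:key} with $S'$ running over the sets given by Lemma~\ref{lem:cover}. Since all degrees are at least two,
\[
\sum_{v\in S}(d(v)-2)\le2\delta\binom{\delta}{2}\binom{\delta+2}{3}.
\]
Together with (\ref{eq:reduce}), this is the first inequality in (\ref{eq:main}). The middle expression in (\ref{eq:main}) is $0$ for $\delta=1$. For $\delta\ge2$ it equals
\[
\frac{\delta^3(\delta^2-1)(\delta+2)}{6}+\binom{\delta}{2}\le\frac{\delta^6}{3}+\frac{\delta^2}{2}\le\frac{\delta^6}{2}.
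\]
Finally, the number of vertices of degree at least three is at most
\begin{equation}\label{eq:branch}
\sum_{v\in V}(d(v)-2)=2(|E|-|V|).\qedhere
\end{equation}
\end{proof}

For Theorem~\ref{thm:cubic} we make use of the ordering allowed in Lemma~\ref{lem:bol}. A similar saving was obtained for cut sparsifiers of acyclic digraphs by He, Li and Wahlstr\"om~\cite{HLW}, building on work of Kratsch and Wahlstr\"om~\cite{KW}.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $s_1t_1,\ldots,s_\alpha t_\alpha$ be the perfect matching, with $s_i\in S$ and $t_i\in S'$. As it is unique, there is no alternating cycle. So we may number its edges in such a way that $t_is_k\in E$ implies $k\le i$. Then
\[
I^{(i)}=\{t_1,\ldots,t_i,s_{i+1},\ldots,s_\alpha\}
\]
is a maximum independent set, and it is a witness for $(s_i,t_i)$.

Repeat the proof of Lemma~\ref{lem:key} with three changes. For $v=s_i$, choose $u_1=t_i$ and $I_1=I^{(i)}$. Order $\Omega$ by increasing index $i$. Take $h=1$ and $g_{v,j}=\zeta_{2j}$.

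Suppose that $(v',l)$ comes after $(v,j)$. If $v'=v$, then case (a) applies. Otherwise $v'\in I_1$. If $v'$ also lies in $I_2$ or $I_j$, then case (b) applies, and if it lies in neither, then $g_{v,j}(p_{v'})=\zeta_{2j}(v')=0$. Lemma~\ref{lem:bol} now gives $|\Omega|\le\delta\binom{\delta}{2}$. Since $S\setminus S'=S$, inequality (\ref{eq:reduce}) yields
\[
|E|-|V|\le(\delta+1)\binom{\delta}{2}=\frac{\delta^3-\delta}{2},
\]
and the last assertion follows from (\ref{eq:branch}).
\end{proof}

\subsection{The construction}

We first build an acyclic digraph in which every source reaches every sink and every arc is needed for this, and then convert it into an $\alpha$-critical graph. The digraph is obtained from the induced matchings of Ruzsa and Szemer\'edi~\cite{RS} by routing each matching through a grid. Related replacements are used in lower bounds for reachability preservers~\cite{AB}.

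We need Behrend's theorem~\cite{Beh}: there is a constant $c$ such that, for all large $m$, some $Q\subseteq[m]$ of size at least $me^{-c\sqrt{\log m}}$ contains only trivial solutions of $b+b'=2b''$, that is, solutions with $b=b'=b''$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor(\delta+2)/5\rfloor$. Take a Behrend set $Q\subseteq[m]$ and, after discarding at most one element, write $Q=\{b_1,\ldots,b_r,b_1',\ldots,b_r'\}$ with $|Q|=2r$. Define
\[
X=\{x_1,\ldots,x_{2m}\},\qquad Y=\{y_1,\ldots,y_{\delta+2-2m}\},\qquad P=[m]\times[r]\times[r].
\]
Note that $|Y|\ge3m$. We call $\{a\}\times[r]\times[r]$ the $a$th \emph{grid}.

For all $a\in[m]$ and $i,j\in[r]$, let the digraph $D$ on $X\cup P\cup Y$ contain the \emph{rows} and \emph{columns}
\begin{align*}
&x_{a+b_i}\to(a,i,1)\to(a,i,2)\to\cdots\to(a,i,r)\to y_{a+2b_i},\\
&x_{a+b_j'}\to(a,1,j)\to(a,2,j)\to\cdots\to(a,r,j)\to y_{a+2b_j'}.
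\end{align*}
Then, for each pair $(x,y)\in X\times Y$ which is not yet joined by a directed path, add the arc $x\to y$. The digraph $D$ is acyclic, and every $x\in X$ reaches every $y\in Y$. Each vertex of $P$ has in-degree two and out-degree two. The vertices $x_1$ and $y_1$ lie on no row or column.

We claim that every arc lies on a path from $X$ to $Y$ which is the only directed path between its ends. This is clear for the added arcs. Consider a row or column of the $a$th grid, with ends $x_{a+b}$ and $y_{a+2b}$. Any directed path between these ends runs through a single grid, say the $a'$th. Thus
\[
a+b=a'+\beta\qquad\text{and}\qquad a+2b=a'+2\beta'
\]
for some $\beta,\beta'\in Q$. Subtracting gives $b+\beta=2\beta'$, so $b=\beta=\beta'$ and $a=a'$. The path therefore enters and leaves the grid at the same vertices as the given row or column. Since coordinates never decrease along an arc of the grid, the two paths coincide. This proves the claim.

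Now we define $G$. Its vertices are those of $X\cup Y$, together with two vertices $p^-$ and $p^+$ for each $p\in P$. We write $x^+=x$ for $x\in X$ and $y^-=y$ for $y\in Y$, and $Z^{\pm}=\{p^{\pm}:p\in Z\}$ for $Z\subseteq P$. The edges of $G$ are
\begin{itemize}
\item all pairs inside $X$ and all pairs inside $Y$,
\item the pair $p^-p^+$ for every $p\in P$, and
\item the pair $p^+q^-$ for every arc $p\to q$ of $D$.
\end{itemize}
The graph $G$ is connected. Every vertex of $P^-\cup P^+$ has degree three, and the vertices of $X\cup Y$ have larger degree.

Put $N=|P|=mr^2$. The set $\{x_1\}\cup P^+$ is independent and has size $N+1$. On the other hand, $V(G)$ is partitioned into $N+2$ cliques, namely $X$, $Y$ and the pairs $\{p^-,p^+\}$. Suppose that an independent set meets all of them, and let $x\in X$ and $y\in Y$ belong to it. Take a path $x\to p_1\to\cdots\to p_\ell\to y$ in $D$, where possibly $\ell=0$. The set must contain $p_1^+,\ldots,p_\ell^+$ in turn, and so it contains a neighbour of $y$, a contradiction. Hence $\alpha(G)=N+1$, and the defect of $G$ is
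\[
(2N+\delta+2)-2(N+1)=\delta.
\]

To show that $G$ is $\alpha$-critical, we give for each edge $e$ an independent set of size $N+2$ in $G-e$.
\begin{itemize}
\item If $e=xx'$ lies in $X$, take $\{x,x'\}\cup P^+$. If $e=yy'$ lies in $Y$, take $\{y,y'\}\cup P^-$.
\item If $e=p^-p^+$, let $Z$ be the set of vertices of $P$ reachable from $p$, including $p$ itself. Take $\{y_1,p^-\}\cup Z^+\cup(P\setminus Z)^-$. This is independent in $G-e$, because no arc leads from $Z$ to $\{y_1,p\}\cup(P\setminus Z)$.
\item If $e$ comes from an arc, use the claim to find $x\in X$ and $y\in Y$ such that $x$ does not reach $y$ once this arc is deleted. Let $Z$ be the set of vertices of $P$ that $x$ still reaches, and take $\{x,y\}\cup Z^+\cup(P\setminus Z)^-$. This is independent in $G-e$, because no other arc leads from $\{x\}\cup Z$ to $\{y\}\cup(P\setminus Z)$.
\end{itemize}

Finally, $G$ has $2mr^2$ vertices of degree three. By the choice of $Q$, this is at least $\delta^3e^{-C\sqrt{\log\delta}}$ for a suitable constant $C$.
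\end{proof}

\begin{Remark}
The graph $G$ satisfies the hypothesis of Theorem~\ref{thm:cubic} with $S=\{x_1\}\cup P^+$ and $S'=\{y_1\}\cup P^-$. In $G[S\cup S']$, the edge $x_1y_1$ is a component, and together with the edges $p^-p^+$ it forms a perfect matching. An alternating cycle would give a directed cycle in $D$, so this matching is unique.
\end{Remark}

\section{Conclusion}

We have shown that the function in Lov\'asz's finite basis theorem is polynomially bounded but not quadratic:
\[
\delta^{3-o(1)}\le f(\delta)\le\delta^6.
\]
We have not determined its exponent, except for the graphs covered by Theorem~\ref{thm:cubic}. The general proof loses a factor of order $\delta$ in Lemma~\ref{lem:cover}. It loses a further factor of order $\delta^2$ in Lemma~\ref{lem:key}, where a cubic form is used in place of a linear one. We know of no example in which either loss is necessary.

\begin{problem}
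Is $f(\delta)=O(\delta^3)$?
\end{problem}

It would also be interesting to obtain polynomial bounds in the weighted finite basis theorems of \cite{LL,FJ}. Our argument does not apply to them directly, since in a weighted graph the sets that certify the criticality of an edge need not yield independent sets of maximum weight.

\end{document}
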